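# Tolerant Testing of Clique-Freeness: The Threshold Is ⌊k²/4⌋

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levi and Meiri gave tolerant testers for $K_k$-freeness in bounded-arboricity graphs with approximation ratio arbitrarily close to $\binom k2$. We show that the true threshold is $\lfloor k^2/4\rfloor$. Every larger ratio is achievable with a number of queries polynomial in the arboricity. Every smaller ratio requires $n^{\Omega(1)}$ queries, even in bounded-degree graphs. We also reduce the query complexity at their ratio, for triangles from $\tilde O(\alpha^3)$ to $O(\alpha^{3/2})$, where $\alpha$ is the arboricity. Both of our algorithms handle a larger class of motifs.

## 1. Introduction

Fix a connected graph $H$ with $h\ge3$ vertices and $r$ edges. Implicit constants may depend on $H$. The input graph $G$ has $n$ vertices, $m\ge1$ edges, average degree $\bar d$ and arboricity at most $\alpha$. An algorithm knows $n$ and $\alpha$, and makes degree, neighbor and pair queries.

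Let $\tau_H(G)$ be the least number of edges whose deletion makes $G$ $H$-free. An **$(\epsilon,\rho)$-tester** accepts if $\tau_H(G)\le\epsilon m$ and rejects if $\tau_H(G)\ge\rho\epsilon m$, each with probability at least $2/3$. We call $\rho$ the *ratio*. Throughout, $\epsilon,\eta\in(0,1]$.

### Previous results

For maximum degree $d$, Marko and Ron [2] approximated $\tau_H$ with $d^{O(\log d)}$ queries. The best known testers are those of Levi and Meiri [1]. They have ratio $(1+\eta)r$, and their query complexities appear in the table below. They apply to 2-connected motifs of radius 1, and to general motifs when the degree is bounded.

As noted in [1, 2], a result of Bogdanov, Obata and Trevisan [3] rules out sublinear triangle testers for some ratio slightly above 1. Triangle testing also needs $\Omega(\alpha)$ queries for $\alpha=O(\sqrt n)$ [4]. In the polynomial-time setting, triangle edge deletion is as hard to approximate as vertex cover [17], by a reduction that creates a vertex of unbounded degree.

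### New results

Call $H$ *admissible* if $H-I$ is connected for every independent set $I$. Every 2-connected graph of radius 1 is admissible, and so are others, such as the octahedron. Among 2-connected motifs, this condition characterizes one-sided non-tolerant testability in bounded-arboricity graphs with random-neighbor queries [5].

Let $\operatorname{mc}(H)$ be the size of a maximum cut of $H$. Thus $\operatorname{mc}(K_k)=\lfloor k^2/4\rfloor$, and $\operatorname{mc}(H)<r$ unless $H$ is bipartite. Put
$$\xi=\epsilon\eta/100,\qquad \theta=\lceil 2\alpha/\xi\rceil .$$

**Theorem 1 (better ratio).** Every admissible $H$ has an $(\epsilon,(1+\eta)\operatorname{mc}(H))$-tester with expected query complexity $(1+1/\bar d)\,\theta^{O(1/\eta^3)}$.

**Theorem 2 (fewer queries).** Every admissible $H$ has an $(\epsilon,(1+\eta)r)$-tester with expected query complexity
$$O\!\left(\frac1{\epsilon\eta^2}\left(\frac\theta{\bar d}+\theta^{(h-2)\left(2-\frac1{r-1}\right)}\log\frac1\xi\right)\right).$$

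For graphs of maximum degree at most $d$, both theorems hold for every connected $H$, with $\theta$ replaced by $d/\xi$ in Theorem 1 and by $d$ in Theorem 2. Doing without pair queries then costs a further factor $d$.

**Theorem 3 (optimality).** Let $k\ge3$ and $1<\rho<\lfloor k^2/4\rfloor$. There are constants $d,\epsilon,c>0$ such that, for infinitely many $n$, every $(\epsilon,\rho)$-tester for $K_k$-freeness makes $\Omega(n^c)$ expected queries. This holds on graphs with maximum degree at most $d$ and $\bar d\ge1$, even when $m$ is known.

The table takes $\epsilon,\eta$ constant and $\bar d=\Omega(1)$, and omits the factor $1+\eta$ from the ratios.

| Motif | Ratio in [1] | Ratio in Theorem 1 | Queries in [1] | Queries in Theorem 2 (ratio of [1]) |
|---|---|---|---|---|
| $K_3$ | $3$ | $2$, optimal | $\tilde O(\alpha^3)$ | $O(\alpha^{3/2})$ |
| $K_k$, $k\ge4$ | $\binom k2$ | $\lfloor k^2/4\rfloor$, optimal | $\tilde O(\alpha^{2k-2})$ | $O(\alpha^{2k-4-2/(k+1)})$ |
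| 2-connected, radius 1 | $r$ | $\operatorname{mc}(H)$ | $\tilde O(\alpha^{3h-2})$ | $O(\alpha^{2h-4})$ |
| connected, input degree $\le d$ | $r$ | $\operatorname{mc}(H)$ | $\tilde O(d^{3h-2})$ | $O(d^{2h-3})$ |

Theorem 1 comes from estimating the fractional matching number of a hypergraph. For graphs, such estimators are known [8, 18]. Theorem 2 comes from a new bound on the local simulation of random greedy hypergraph matching, whose graph case was treated by Behnezhad [9]. Theorem 3 combines a theorem of Frankl and Rödl with covers of high-dimensional expanders.

## 2. Reduction to a hypergraph

As in [1, 4], call a vertex *heavy* if its degree exceeds $\theta$, and *light* otherwise. There are at most $2m/\theta$ heavy vertices, and they span at most $2\alpha m/\theta\le\xi m$ edges. Let $U$ be the set of all other edges, and let $N=|U|$.

Consider the $r$-uniform hypergraph whose *elements* are the members of $U$ and whose hyperedges are the edge sets of the copies of $H$ inside $U$. Let $\tau$ be its cover number. Let $\tau^*$ be its fractional cover number, which equals its fractional matching number. Then
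$$(1-\xi)m\le N\le m,\qquad \tau\le\tau_H(G)\le\tau+\xi m. \tag{1}$$

**Sampling an element.** Choose $(u,i)\in V(G)\times[\theta]$ uniformly. Output $uv$ if $u$ is light, its $i$-th neighbor $v$ exists, and either $v$ is heavy or $u<v$. Otherwise repeat. This yields a uniform element using $O(\theta/\bar d)$ expected queries.

**Slots.** Let $C$ be a copy containing $e\in U$. Its heavy vertices are independent in $C$. By admissibility, its light vertices form a connected subgraph of $C$, and every heavy vertex has a light neighbor in $C$. So the vertices of $C$ can be listed as $v_1,\dots,v_h$, where $e=v_1v_2$ and each later vertex is adjacent in $C$ to an earlier light vertex, its *parent*.

A *slot* of $e$ specifies an orientation of $e$, an ordering of $V(H)$, the positions of the parents, and $h-2$ adjacency-list indices in $[\theta]$. To *probe* a slot, follow the indices and check that they describe a copy in this way. Return the copy only if the vertex list, ordering and parent positions form its lexicographically first description starting from $e$.

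Thus each element has $\Delta=O(\theta^{h-2})$ slots, each hyperedge containing it occupies exactly one of them, and a probe costs $O(1)$ queries.

For maximum degree $d$, use $d$ in place of $\theta$. All vertices are then light, so connectivity of $H$ suffices.

**Lemma 4.** Let $\rho\ge1$, and let $X\in[0,1]$ be a random variable with
$$\mathbb EX\le\tau/N\le\rho\big((1+\eta/4)\,\mathbb EX+\xi\big).$$
Then $O(1/(\epsilon\eta^2))$ independent samples of $X$ give an $(\epsilon,(1+\eta)\rho)$-tester.

*Proof.* By (1), a graph that must be accepted has $\mathbb EX\le\epsilon/(1-\xi)\le(1+\eta/50)\epsilon$. A graph that must be rejected has
$$\mathbb EX\ge\frac{(1+\eta)\epsilon-2\xi}{1+\eta/4}\ge(1+\eta/2)\epsilon .$$
Compare the sample mean with $(1+\eta/4)\epsilon$ and apply Chernoff's bound. ∎

## 3. Proof of Theorem 1

The following bound is due to Krivelevich [6] for triangles and to Yuster [7] for cliques. Their argument works for every $H$.

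**Lemma 5.** $\tau\le\operatorname{mc}(H)\,\tau^*$.

*Proof.* Use induction on $|U|$. Let $x$ be an optimal fractional cover. If some $x_e\ge1/\operatorname{mc}(H)$, delete $e$. This lowers $\tau^*$ by at least $1/\operatorname{mc}(H)$, and induction applies.

Otherwise every copy has more than $\operatorname{mc}(H)$ edges in the support $S$ of $x$. Complementary slackness gives $|S|\le r\tau^*$. Delete at most half of $S$ so that the rest of $S$ is bipartite. This destroys every copy and costs at most $r\tau^*/2\le\operatorname{mc}(H)\tau^*$. ∎

It remains to estimate $\tau^*$. To decide whether a vertex belongs to the greedy maximal independent set of an ordered graph, recursively examine its earlier neighbors in order, stopping at the first member of the set. Yoshida, Yamamoto and Ito [8] proved the following:

> In a graph with $n'$ vertices and $m'$ edges, under a uniformly random order, the expected number of calls, summed over all starting vertices, is at most $n'+m'$.

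**The process.** Put $K=\lceil20r/\eta\rceil$, $R=K^3$ and $b=\lceil r\Delta^2/\xi\rceil$. Each element $v$ has an integer price, initially $q^1_v=0$. Round $i=1,\dots,R$ has three steps.

1. Call a hyperedge $C$ *eligible* if $\sum_{v\in C}q^i_v<K^2$. Let $\bar M_i$ be the greedy maximal matching of the eligible hyperedges in a fresh random order.
2. Let $M_i$ consist of those members of $\bar M_i$ for which the recursive procedure, run on the intersection graph of the eligible hyperedges, makes at most $b$ calls.
3. Set $q_v^{i+1}=\max(q_v^i-1,0)+K\cdot\mathbf 1[M_i\text{ covers }v]$.

The intersection graph has at most $N\Delta/2$ vertices and $N\Delta^2/2$ edges. By [8],
$$\mathbb E|\bar M_i\setminus M_i|\le N\Delta^2/b\le\xi N/r. \tag{2}$$

**A fractional matching.** Only elements of eligible hyperedges have their prices raised, so prices never exceed $2K^2$. If $v$ is covered in $t_v$ rounds, then $Kt_v-R\le q_v^{R+1}\le2K^2$. Giving each hyperedge weight $K/(R+2K^2)$ for each $M_i$ containing it therefore defines a fractional matching. Its value satisfies
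$$Z:=\frac K{R+2K^2}\sum_i|M_i|\le\tau^*. \tag{3}$$

**Fractional covers.** Let $\Phi_i=\sum_vq_v^i(q_v^i+1)/2$. The decrements in step 3 lower this potential by exactly $\|q^i\|_1$. The increment at $v$ raises it by at most $Kq_v^i+K^2$. By eligibility,
$$\Phi_{i+1}\le\Phi_i-\|q^i\|_1+(K^3+rK^2)|M_i|.$$
Since $\Phi_1=0\le\Phi_{R+1}$, we get $\sum_i\|q^i\|_1/K^2\le(K+r)\sum_i|M_i|$.

By maximality, $q^i/K^2$ plus the indicator of the elements covered by $\bar M_i$ is a fractional cover. Hence $\tau^*\le\|q^i\|_1/K^2+r|\bar M_i|$. Averaging over $i$ and using (2),
$$\tau^*\le\Big(1+\frac{2r}K\Big)\Big(1+\frac2K\Big)\mathbb EZ+\xi N\le(1+\eta/4)\,\mathbb EZ+\xi N. \tag{4}$$

**The tester.** Choose $v\in U$ uniformly and let $X=Kt_v/(r(R+2K^2))$. Then $X\in[0,1]$ and $\mathbb EX=\mathbb EZ/N$. By (3), (4) and Lemma 5, Lemma 4 applies with $\rho=\operatorname{mc}(H)$.

To compute $X$, represent the orders by independent random labels, drawn when first needed. Deciding whether $M_i$ covers $v$ takes at most $\Delta b$ calls. Each call needs $O(\Delta)$ probes and $O(\Delta)$ values of $q^i$. By induction on $i$, one sample costs $(\Delta/\xi)^{O(R)}$ probes. Since $R=O(1/\eta^3)$, Theorem 1 follows. ∎

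## 4. Proof of Theorem 2

Give each hyperedge $C$ an independent exponential arrival time $t_C$ of mean 1, and build a greedy matching in order of arrival. An element is *free* until it is matched. A set is *alive* while all its elements are free. In particular, an alive hyperedge has not yet arrived.

Let $T=\lceil\ln(1/\xi)\rceil$, and let $M$ be the matching at time $T$. An element of an alive hyperedge is matched at rate at least 1. So any given element lies in an alive hyperedge at time $T$ with probability at most $e^{-T}\le\xi$. These elements together with the matched ones form a cover. Therefore
$$\mathbb E|M|\le\tau\le r\,\mathbb E|M|+\xi N.$$
Lemma 4 applies with $\rho=r$ and $X=\mathbf 1[M\text{ covers }v]/r$ for uniform $v\in U$. Theorem 2 thus follows from the next statement.

**Proposition 6.** For uniform $v\in U$, one can decide whether $M$ covers $v$ with $O(rT\Delta^{2-1/(r-1)})$ expected probes.

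We generate arrival times lazily, as in [10]. The analysis counts query paths with a supermartingale, following the approach of [11] for greedy independent sets. The new ingredient is a concave weight on the paths.

### The procedure

The procedure $\mathrm{Test}(C,P)$ goes, in order of arrival, through the hyperedges $C'$ with $t_{C'}<t_C$ that meet $C$ and avoid $P$. For each it calls $\mathrm{Test}(C',C)$. It returns false as soon as one of these calls returns true, and otherwise returns true. The root call is $\mathrm{Test}(\{v\},\emptyset)$, with $t_{\{v\}}=T$.

Suppose $P$ is alive just before $t_C$. Then all earlier hyperedges meeting $P$ were rejected. By induction, $C$ is alive just before the arrival of each examined $C'$, and the call returns true exactly when $C$ is alive just before $t_C$. So the root call is correct.

Say that the call *scans* each $u\in C\setminus P$ from time 0 until the time at which it stops. This is the arrival time of the first successful $C'$, or $t_C$ if there is none. The set $C$ is alive throughout the scan. Let $L$ be the total length of all scans in the recursion.

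To implement the scans, regard $t_{C'}$ as the first point of a rate-1 Poisson process attached to $C'$. During a call, generate candidate times at rate $\Delta$ for each scanned element $u$, and for each candidate probe a uniform slot of $u$. If the candidate $t$ finds $C'$, record $t$ as a point of $C'$ provided that:

- $u$ is the least element of $C'$ scanned by this call, and
- no element of $C'$ has previously been scanned at time $t$.

Recorded points are remembered and reused. This reveals each needed piece of each Poisson process exactly once, with the correct law. The expected number of probes is $\Delta\,\mathbb EL$.

Put $\beta=1-1/(r-1)$. It remains to show that $\mathbb EL=O(rT\Delta^\beta)$.

### Tokens

Fix an element $u_*$ and an integer $0\le j<T$. Add a marker $*$ that arrives at time $t_*=j+\mathrm{Exp}(1)$, independently, and does not affect the matching.

A *token* is a triple $(C,u,\mathcal S)$. Here $C$ is the marker or a hyperedge containing $u$, and $\mathcal S$ is a family of hyperedges containing $u$, with $C\notin\mathcal S$. The token is *live* while $u$ is free and $C$ has not arrived. It *fires* if $C$ arrives while it is live.

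When it fires, it creates a child $(C',u',\mathcal S')$ for each $C'\in\mathcal S$ that was alive just before, and each $u'\in C'\setminus\{u\}$. The family $\mathcal S'$ consists of the hyperedges $C''$ with $u\notin C''$ and $\min(C'\cap C'')=u'$.

At time $j$ we start with the single token $(*,u_*,\{C:u_*\in C\})$. Tokens with different ancestries are counted separately.

**Lemma 7.** The expected number of tokens that fire is at most $4r(\Delta+1)^\beta$.

*Proof.* Let $c=1/(2r)$ and $\varphi(s)=(s+c)^\beta$. Give a live token weight $\varphi(s)$, where $s$ is the number of alive members of its family. Give other tokens weight 0. After time $j$, the next arrival is always uniform among the objects that have not yet arrived.

Fix a live token $(C,u,\mathcal S)$ with $s$ alive members. It has $(r-1)s$ prospective children. Let $s_1,s_2,\dots$ be the current numbers of alive members of their families. Then $\sigma=\sum_is_i$ counts the pairs $(C',C'')$ of intersecting alive hyperedges with $C'\in\mathcal S$ and $u\notin C''$.

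We sum, over all possible next arrivals, the change in the weight of this token and its new children.

- Each of the $s$ alive members of $\mathcal S$ would match $u$. Together they contribute $-s\varphi(s)$.
- An alive $C''$ avoiding $u$ would kill the members of $\mathcal S$ that it meets. By concavity, these arrivals contribute at most $-\sigma\varphi'(s)$.
- The arrival of $C$ contributes at most $-\varphi(s)+\sum_i\varphi(s_i)$.
- All other arrivals contribute at most 0.

The tangent line at $s$ gives $\varphi(s_i)\le(1-\beta)\varphi(s)+(s_i+c)\varphi'(s)$. Since $(r-1)(1-\beta)=1$ and $s\varphi'(s)\le\varphi(s)$,
$$\sum_i\varphi(s_i)\le s\varphi(s)+\sigma\varphi'(s)+\tfrac12\varphi(s).$$
The total is therefore at most $-\varphi(s)/2\le-1/(4r)$. Exactly one possible arrival fires the token. So the total weight plus $1/(4r)$ times the number of firings is a supermartingale. Its initial value is at most $(\Delta+1)^\beta$. ∎

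Now run the procedure from all $N$ roots with the same arrival times. Consider a call that scans $u_*$ at time $t_*$, with recursion path $C_0=\{v\},C_1,\dots,C_\ell$. Set $C_{\ell+1}=*$, $u_{\ell+1}=u_*$, and $u_i=\min(C_i\cap C_{i-1})$ for $1\le i\le\ell$.

For $0\le i\le\ell$, the set $C_i$ is alive just before $C_{i+1}$ arrives. For $1\le i\le\ell$ we also have $u_{i+1}\in C_i\setminus C_{i-1}$. Hence there are tokens
$$(C_{\ell+1},u_{\ell+1},\cdot),\ (C_\ell,u_\ell,\cdot),\ \dots,\ (C_1,u_1,\cdot),$$
each a child of the preceding one, and all of them fire. Since $u_1=v$, the last token and its ancestry determine the call. So Lemma 7 bounds the expected number of such calls.

The density of $t_*$ is at least $1/e$ on $[j,j+1]$. The expected total length of the scans of $u_*$ within this interval is thus at most $4er(\Delta+1)^\beta$. Summing over $u_*$ and $j$ and dividing by $N$ gives $\mathbb EL\le4erT(\Delta+1)^\beta$. This proves Proposition 6 and Theorem 2. ∎

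## 5. Proof of Theorem 3

Notation in this section is independent of Sections 2–4. Let $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$, so that $ab=\lfloor k^2/4\rfloor$. Fix $\delta>0$ with
$$1-2\delta>\rho\Big(\frac1{ab}+3\delta\Big). \tag{5}$$

We build two weighted graphs that look the same locally. Each has two sides, and edges inside a side are expensive. In the first graph, the sides are almost $a$-colorable and almost $b$-colorable, so it essentially suffices to delete a $1/(ab)$ fraction of the cross edges. In the second, the colorings exist only locally, and no solution is much cheaper than deleting all the cross edges.

The base of the construction is the coset complex of Kaufman and Oppenheim [13], with finite-field quotients as in [14]. Covers of such expanders also arise as obstructions in agreement testing [16].

### 5.1 A gadget

The *type* of a word is the empirical distribution of its letters. We use the following form of the Frankl–Rödl theorem on intersection patterns of partitions [12, Theorem 1.15].

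> Fix a rational distribution $\pi$ with full support on a finite set $S_1\times S_2$. Let $L\to\infty$ with $L\pi$ integral. For $i=1,2$, let $\mathcal A_i\subseteq S_i^L$ contain an $e^{-o(L)}$ fraction of the words whose type is the $i$-th marginal of $\pi$. Then $\mathcal A_1\times\mathcal A_2$ contains an $e^{-o(L)}$ fraction of the pairs of words with joint type $\pi$.

**Lemma 8.** For every integer $s\ge1$ and all $\beta,\zeta\in(0,1)$, there are a finite set $\Omega$, a finite group $\Sigma$ acting on it, a single $\Sigma$-orbit $\mathcal C\subseteq\Omega^s$, and a coloring $\chi:\Omega\to[s]$ with equal color classes, such that:

1. for $i\ne j$ and uniform $\mathbf x\in\mathcal C$, we have $\Pr[\chi(x_i)=\chi(x_j)]\le\zeta$;
2. every $I\subseteq\Omega$ of density at least $\beta$ satisfies $I^s\cap\mathcal C\ne\emptyset$.

*Proof.* For $s=1$ take a single point. Otherwise we may assume that $\zeta$ is rational. Let $\pi$ be the distribution on $[s]^s$ that gives a uniform permutation with probability $1-\zeta$ and a uniform tuple otherwise.

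Let $\Omega$ be the set of balanced words in $[s]^L$, and let $\mathcal C$ be the set of $s$-tuples of words with joint type $\pi$. Let $\Sigma$ be the group of all permutations of the $L$ positions, and let $\chi$ read the first letter. Property 1 holds because the first letters of a uniform member of $\mathcal C$ have law $\pi$.

Apply the Frankl–Rödl theorem successively with $S_1=[s]^j$ and $S_2=[s]$, for $j=1,\dots,s-1$. It shows that $I^s$ contains an $e^{-o(L)}$ fraction of $\mathcal C$. So property 2 holds for large $L$. ∎

We choose one gadget for each of two sides, first $B$ and then $A$.

- Put $\beta_B=\delta$, $c_B=(\beta_B/4)^{b+1}$ and $W_B=k^2/c_B$. Take $(\Omega_B,\Sigma_B,\mathcal C_B)$ from Lemma 8 with parameters $(b,\beta_B/4,\delta/W_B)$.
- Put $\beta_A=c_B/|\mathcal C_B|$, $c_A=(\beta_A/4)^{a+1}$ and $W_A=k^2/c_A$. Take $(\Omega_A,\Sigma_A,\mathcal C_A)$ with parameters $(a,\beta_A/4,\delta/W_A)$.

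The group $\Gamma=\Sigma_A\times\Sigma_B$ acts on both gadgets. Let $c_0=\min(c_A,c_B)$. Choose an even $D\ge\max(4,2|\Gamma|)$ and then a prime $p\ge4D^2$ such that, with $\lambda=24D^2/\sqrt p$,
$$2k^2/D\le c_0/4,\qquad (k+|\mathcal C_A|+|\mathcal C_B|)\lambda\le c_0/4. \tag{6}$$
Split $[D]$ into halves $A$ and $B$. All these parameters are now constants.

### 5.2 The groups

Write $E_{uv}$ for the matrix units. Let $\Lambda\le SL_D(\mathbb F_p[t])$ be generated by the subgroups
$$U_i=\{I+cE_{i,i+1}:c\in\mathbb F_p\}\quad(i<D),\qquad U_D=\{I+ctE_{D,1}:c\in\mathbb F_p\}.$$
For $T\subseteq[D]$ put $\Lambda_T=\langle U_i:i\notin T\rangle$, and write $\Lambda_i=\Lambda_{\{i\}}$.

The group $\Lambda_i$ is the unitriangular group over $\mathbb F_p$ for the index order $i+1,\dots,D,1,\dots,i$, conjugated by the diagonal matrix with $t$ in positions greater than $i$ and 1 elsewhere. So it is finite, and its matrices have entries of degree at most 1.

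Let $\mathbb F$ be the field with $p^\ell$ elements, where the prime $\ell$ tends to infinity. Let $\Lambda^\circ$ be the image of $\Lambda$ modulo $t^4$, and let $Q=SL_D(\mathbb F)\times\Lambda^\circ$. For $z\in\mathbb F\setminus\mathbb F_p$ define
$$\phi_z:\Lambda\to Q,\qquad w\mapsto(w(z),\ w\bmod t^4).$$

**This map is onto.** Let $X_{uv}$ be the additive group of those $c$ for which $I+cE_{uv}$ occurs as a first coordinate. Commutators give $X_{uv}X_{vw}\subseteq X_{uw}$ for distinct $u,v,w$. Thus $1\in X_{uv}$ for $u<v$, and $z\in X_{uv}$ for $u>v$. The inclusion $X_{uv}X_{vw}X_{wv}\subseteq X_{uv}$ shows that $X_{uv}$ is closed under multiplication by $z$. Since $\mathbb F_p[z]=\mathbb F$, we get $X_{uv}=\mathbb F$. So the first coordinate is onto.

The group $\Lambda^\circ$ is unitriangular modulo $t$, so it is a $p$-group and is solvable. The group $SL_D(\mathbb F)$ is perfect. Hence a sufficiently late term of the derived series of $\Lambda$ maps onto $SL_D(\mathbb F)\times\{1\}$, and surjectivity follows.

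Fix $z$. Call a function on $Q$ *$T$-measurable* if it is invariant under right multiplication by $\phi_z(\Lambda_T)$. A $T$-measurable function is also $T'$-measurable for every $T'\supseteq T$. Let $\mathsf E_T$ be the orthogonal projection onto these functions in $L^2(Q)$, that is, averaging over cosets. By surjectivity, $\mathsf E_\emptyset$ is the global mean.

**Lemma 9.** $\|\mathsf E_S\mathsf E_T-\mathsf E_{S\cap T}\|\le\lambda$ for all $S,T\subseteq[D]$.

*Proof.* We use the standard method of angles between invariant subspaces (see [15]). For $J\subseteq[D]$, let $P_J=\mathsf E_{[D]\setminus J}$, the projection onto the functions invariant under all $U_i$ with $i\in J$. Put $P_i=P_{\{i\}}$, $R_i=I-P_i$ and $\sigma=p^{-1/2}$.

First, $\|P_iP_j-P_{\{i,j\}}\|\le\sigma$. The difference vanishes if $U_i$ and $U_j$ commute. Otherwise they generate the Heisenberg group of order $p^3$. The difference vanishes in its one-dimensional representations. In each $p$-dimensional irreducible representation, $P_{\{i,j\}}=0$, while $P_i$ and $P_j$ project onto a point mass and a constant vector. After normalization these have inner product $\sigma$.

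It follows that $\|P_iP_j-P_jP_i\|\le2\sigma$. Moreover, on the orthogonal complement of the common invariant space, $\|P_i+P_j\|\le1+\sigma$. Hence $(R_i+R_j)^2\succeq(1-\sigma)(R_i+R_j)$, that is,
$$R_iR_j+R_jR_i\succeq-\sigma(R_i+R_j).$$
For $R_J=\sum_{i\in J}R_i$ this gives $R_J^2\succeq(1-D\sigma)R_J$. So every nonzero eigenvalue of $R_J$ is at least $1/2$.

Let $\Pi$ be a product of at most $2D$ projections $P_i$ in which exactly the indices of $J$ occur. For $j\in J$, commuting $R_j$ up to the first $P_j$ shows that $\|R_j\Pi\|\le4D\sigma$. Therefore
$$\|\Pi-P_J\|=\|(I-P_J)\Pi\|\le2\|R_J\Pi\|\le8D^2\sigma .$$
Apply this to $\prod_{i\notin S}P_i$, to $\prod_{i\notin T}P_i$, and to the product of the two. ∎

### 5.3 Two weighted graphs

Define an infinite graph $\tilde Y$ of bounded degree. Its vertices are the triples $[g,i,x]=(g\Lambda_i,i,x)$, where $g\in\Lambda$, $i\in[D]$, and $x$ lies in $\Omega_A$ or $\Omega_B$ according to the side of $i$. Join $[g,i,x]$ to $[g,j,y]$ for all $g,x,y$ and all $i\ne j$. Define the finite graph $Y_z$ in the same way from $Q$ and the subgroups $\phi_z(\Lambda_i)$.

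Embed $\Gamma$ in $SL_D(\mathbb F)\times\{1\}$ by even permutation matrices, using two copies of its regular action. It acts on $Y_z$ in two ways:
$$\text{plain: }\ \gamma[g,i,x]=[\gamma g,i,x],\qquad\quad\text{twisted: }\ \gamma[g,i,x]=[\gamma g,i,\gamma x].$$
Call the quotient graphs $Y_z^{\rm pl}$ and $Y_z^{\rm tw}$.

All three finite graphs are quotients of $\tilde Y$ by groups of matrices $w\equiv I\pmod{t^4}$, namely $\ker\phi_z$ or $\phi_z^{-1}(\Gamma)$. Suppose such a $w$ moves $[g,i,x]$ by distance at most 2. Then $g^{-1}wg\in\Lambda_i\Lambda_j\Lambda_i$ for some $j$. This matrix has degree at most 3 and is congruent to $I$ modulo $t^4$, so $w=I$. Consequently all the quotient maps are *coverings* of simple graphs, meaning that they are bijective on neighborhoods. Also, $\Gamma$ acts freely on each $Q/\phi_z(\Lambda_i)$, and hence on vertices and edges.

We define three distributions on the edges of $Y_z$. All choices are uniform and independent.

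- For $\mu_\times$, choose $g\in Q$, $i\in A$, $j\in B$, $x\in\Omega_A$ and $y\in\Omega_B$. Take the edge between $[g,i,x]$ and $[g,j,y]$.
- For $\mu_B$, choose $g\in Q$, a tuple $\mathbf j$ of $b$ distinct indices in $B$, and $\mathbf y\in\mathcal C_B$. Take a random edge of the clique $\mathrm{Cl}(g,\mathbf j,\mathbf y)=\{[g,j_s,y_s]:s\in[b]\}$.
- Define $\mu_A$ symmetrically. If $a=1$, set $\mu_A=0$.

Give the edges the weights
$$\mathrm{wt}=\mu_\times+W_A\mu_A+W_B\mu_B .$$
These are invariant under both actions, so each quotient edge inherits the weight of any of its lifts.

A given adjacent pair of cosets arises from exactly $|\Lambda_i\cap\Lambda_j|$ elements $g$, because $\phi_z$ is injective on $\Lambda_i\cup\Lambda_j$. Thus $|Q|\,\mathrm{wt}(e)$ depends only on $(i,j,x,y)$, and not on $g$, $z$ or $\ell$. These rescaled weights are therefore defined on $\tilde Y$ too.

Write $\tau_{\rm wt}$ for the least weight of an edge set meeting every $K_k$.

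**Lemma 10.** $|\Gamma|\,\tau_{\rm wt}(Y_z^{\rm pl})\le 1/(ab)+2\delta$.

*Proof.* Color $[g,i,x]$ by $\chi(x)$. This coloring is invariant under the plain action. In $Y_z$, delete the monochromatic edges inside each side, at cost at most $2\delta$. Also delete the cross edges whose ends both have color 1, at cost $1/(ab)$. These deletions descend to the quotient.

A surviving clique has at most $a$ vertices on side $A$ and at most $b$ on side $B$. A surviving $K_k$ would therefore use every color on both sides, and would contain a deleted cross edge. ∎

### 5.4 The twisted graph is expensive

Let $F$ be a set of edges of $Y_z$ that is invariant under the twisted action and satisfies $\mathrm{wt}(F^c)\le1-\delta$. Then
$$\mu_\times(F)\ge\delta,\qquad\mu_A(F^c)\le1/W_A,\qquad\mu_B(F^c)\le1/W_B .$$
We will show that $F$ contains a $K_k$. The next lemma finds a clique on one side inside a dense neighborhood defined by the other side.

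**Lemma 11.** Let $Z$ be a finite set with a $\Gamma$-action. For $j\in B$, let $f_j:Q\times Z\times\Omega_B\to\{0,1\}$ be invariant under the diagonal action of $\Gamma$ and $(A\cup\{j\})$-measurable in its first argument. Suppose that $\mathbb E_{j,g,\omega,y}\,f_j(g,\omega,y)\ge\beta_B$.

Draw $(g,\mathbf j,\mathbf y)$ as in the definition of $\mu_B$, and draw $\omega\in Z$ uniformly. With probability at least $c_B/|\mathcal C_B|$, both of the following hold:

- **(i)** $f_{j_s}(g,\omega,y_s)=1$ for every $s\in[b]$;
- **(ii)** all edges of $\mathrm{Cl}(g,\mathbf j,\mathbf y)$ lie in $F$.

The same statement holds with the two sides exchanged.

*Proof.* **Choosing a tuple.** Let $\bar f=\mathbb E_{j\in B}\,\mathsf E_Af_j$. This function is $A$-measurable. It is also $\Gamma$-invariant, because left and right multiplication commute. Call $(g,\omega)$ *good* if $\mathbb E_y\bar f(g,\omega,y)\ge\beta_B/2$. At least a $\beta_B/2$ fraction of the pairs are good.

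For a good pair, the set $\{y:\bar f(g,\omega,y)\ge\beta_B/4\}$ has density at least $\beta_B/4$. By Lemma 8, it contains all entries of some tuple $\mathbf y^*(g,\omega)\in\mathcal C_B$. For other pairs choose any tuple in $\mathcal C_B$.

Since $\Gamma$ acts freely on $(Q/\phi_z(\Lambda_A))\times Z$, we can make these choices on orbit representatives and extend them. Then $\mathbf y^*$ is $A$-measurable and $\mathbf y^*(\gamma g,\gamma\omega)=\gamma\,\mathbf y^*(g,\omega)$. As $\mathcal C_B$ is a single orbit, $\mathbf y^*$ is *uniformly distributed* on $\mathcal C_B$.

We first estimate the probabilities of (i) and (ii) with $\mathbf y^*$ in place of $\mathbf y$.

**Condition (i).** Fix $\omega$ and $\mathbf j$, and put $h_s(g)=f_{j_s}(g,\omega,y_s^*(g,\omega))$. This function is $(A\cup\{j_s\})$-measurable. In $\mathbb E_g\prod_sh_s$, replace the factors by $\mathsf E_Ah_s$ one at a time. At step $s$, the product of the other factors is $([D]\setminus\{j_s\})$-measurable. By Lemma 9, each step changes the expectation by at most $\lambda$.

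Since $\mathbf y^*$ is $A$-measurable, $\mathsf E_Ah_s(g)=(\mathsf E_Af_{j_s})(g,\omega,y_s^*)$. Now average over $\omega$ and $\mathbf j$. Replacing distinct indices by independent ones costs at most $b^2/|B|$, and the resulting expectation is
$$\mathbb E_{g,\omega}\prod_s\bar f(g,\omega,y_s^*)\ge\frac{\beta_B}2\Big(\frac{\beta_B}4\Big)^b=2c_B .$$
So (i) holds with probability at least $2c_B-b^2/|B|-b\lambda$.

**Condition (ii).** For fixed $\mathbf j$ and $\mathbf y$, let $u_{\mathbf j,\mathbf y}(g)$ indicate that (ii) fails. This function is $B$-measurable. The function $v_{\mathbf y}(g)=\Pr_\omega[\mathbf y^*(g,\omega)=\mathbf y]$ is $A$-measurable and has mean $1/|\mathcal C_B|$. Since $A\cap B=\emptyset$, Lemma 9 bounds the failure probability by
$$\sum_{\mathbf y\in\mathcal C_B}\mathbb E_{\mathbf j,g}\,[u_{\mathbf j,\mathbf y}v_{\mathbf y}]\le\mathbb E_{\mathbf y,\mathbf j,g}\,u_{\mathbf j,\mathbf y}+|\mathcal C_B|\lambda\le\binom b2\mu_B(F^c)+|\mathcal C_B|\lambda\le\frac{c_B}2+|\mathcal C_B|\lambda .$$

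By (6), both conditions hold for $\mathbf y^*$ with probability at least $c_B$. Given $(g,\omega,\mathbf j)$, an independent uniform $\mathbf y$ equals $\mathbf y^*$ with probability $1/|\mathcal C_B|$. The proof for the other side is identical. ∎

**Lemma 12.** $|\Gamma|\,\tau_{\rm wt}(Y_z^{\rm tw})>1-\delta$.

*Proof.* Otherwise, lifting an optimal solution to $Y_z$ gives a $K_k$-free set $F$ as above.

Apply Lemma 11 with $Z=A\times\Omega_A$, letting $f_j(g,(i,x),y)$ indicate that $[g,i,x]$ and $[g,j,y]$ are joined in $F$. Here and below, $\Gamma$ acts trivially on indices. The mean is $\mu_\times(F)\ge\beta_B$. So with probability at least $c_B/|\mathcal C_B|=\beta_A$, the set
$$\{[g,i,x]\}\cup\mathrm{Cl}(g,\mathbf j,\mathbf y)$$
is a clique in $F$.

Let $f'_i(g,(\mathbf j,\mathbf y),x)$ be the indicator of this event. It is $\Gamma$-invariant and $(B\cup\{i\})$-measurable, and its mean over all variables, including $i$, is at least $\beta_A$. Apply Lemma 11 on side $A$, with $Z$ the set of pairs $(\mathbf j,\mathbf y)$. We obtain an $a$-clique and a $b$-clique that are completely joined in $F$, a contradiction. ∎

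### 5.5 Removing the weights

**Lemma 13.** Fix $d_0$, a finite set $\mathcal W\subset[0,1]$ and $\epsilon_0>0$. For every large $J$ there are bipartite graphs $B_w\subseteq[J]\times[J]$, for $w\in\mathcal W$, with the following property.

Let $Y$ be an oriented graph of maximum degree at most $d_0$ with weights $w(e)\in\mathcal W$. Form the unweighted graph $Y^\sharp$ by replacing each vertex with $J$ vertices and each edge $e$ with a copy of $B_{w(e)}$. Then
$$\big|\tau_{K_k}(Y^\sharp)-J^2\tau_w(Y)\big|\le\epsilon_0J^2|E(Y)| .$$

*Proof.* We use a standard consequence of the regularity and counting lemmas [19]. For every $\epsilon_1>0$ there is $M$ such that the following holds. Given a $K_k$-free $k$-partite graph with parts of size $J$, each part can be split into at most $M$ cells so that all but $\epsilon_1J^2$ edges lie in a $K_k$-free union of complete bipartite graphs between cells. Call this union a *template*.

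Choose $\epsilon_1$ and then $\epsilon_2$ so that $d_0^k\epsilon_1+(M^{2d_0^k}+1)\epsilon_2\le\epsilon_0$. For large $J$, a random choice gives graphs $B_w$ in which every rectangle $S\times S'$ contains $w|S||S'|\pm\epsilon_2J^2$ edges. Blowing up an optimal solution for $Y$ proves the upper bound.

For the lower bound, let $F\subseteq Y^\sharp$ be $K_k$-free, and let $F_e$ be its part over $e$. For each $k$-clique of $Y$, take a template for the part of $F$ over that clique. Let $\hat F_e\subseteq[J]^2$ be the intersection, over $e$, of the templates of the at most $d_0^k$ cliques containing $e$. If there are none, put $\hat F_e=[J]^2$. The set $\hat F_e$ is a disjoint union of at most $M^{2d_0^k}$ rectangles, so
$$|F_e|\le w(e)|\hat F_e|+\big(d_0^k\epsilon_1+M^{2d_0^k}\epsilon_2\big)J^2 .$$

Choose a uniform representative over each vertex of $Y$, and keep $e$ when its pair of representatives lies in $\hat F_e$. The kept graph is $K_k$-free. Taking expectations gives $\sum_ew(e)(1-|\hat F_e|/J^2)\ge\tau_w(Y)$. Together with $|B_w|\ge(w-\epsilon_2)J^2$, this proves the lower bound. ∎

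Choose a constant $\kappa>0$ so that the weights $\kappa|Q|\,\mathrm{wt}$ lie in $[0,1]$. Orient each edge toward the endpoint with the larger index in $[D]$. Apply Lemma 13 to both quotients, obtaining $G_z^{\rm pl}$ and $G_z^{\rm tw}$.

The quotients have $O(|Q|)$ edges. For a small enough constant $\epsilon_0$, Lemmas 10 and 12 therefore give
$$\tau_{K_k}(G_z^{\rm pl})\le\Big(\frac1{ab}+3\delta\Big)S,\qquad\tau_{K_k}(G_z^{\rm tw})\ge(1-2\delta)S,\qquad\text{where } S=\frac{\kappa J^2|Q|}{|\Gamma|}.$$

Both graphs have maximum degree at most a constant $d$, and average degree at least 1 if the constant $J$ is large. They have the same numbers $n$ and $m$ of vertices and edges. These are fixed multiples of $|Q|$, with factors independent of $z$ and $\ell$. Thus $\epsilon=(1/(ab)+3\delta)S/m$ is a constant. By (5), an $(\epsilon,\rho)$-tester must accept $G_z^{\rm pl}$ and reject $G_z^{\rm tw}$.

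### 5.6 Indistinguishability

Choose $z\in\mathbb F\setminus\mathbb F_p$ uniformly. Name the vertices by a uniform bijection with $[n]$, and sort the adjacency lists by name. Allow the tester $q$ stronger queries, each of which returns all neighbors of a vertex.

Let $\tilde G=\tilde Y^\sharp$. This graph depends neither on $z$ nor on which action is used. For each $g\in Q$, sending $([w,i,x],\nu)$ to the class of $([g\phi_z(w),i,x],\nu)$, where $\nu\in[J]$, defines a covering $\pi_g$ from $\tilde G$ to the input graph.

Consider the following *ideal experiment*. Whenever the tester queries an unseen name, open a fresh copy of $\tilde G$. Give the name to a root $([I,i,x],\nu)$, chosen with probability proportional to $1/|\Lambda_i|$. Answer queries within these copies, giving newly seen vertices uniformly random unused names. The resulting transcript does not depend on the input.

Project each copy to the input by $\pi_g$, using an independent uniform $g$ for each copy. Each root then projects to a uniform vertex. Hence the real and ideal experiments can be coupled to agree unless two distinct seen vertices have the same projection.

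Condition on the ideal experiment, which is independent of $z$ and of the elements $g$. It sees $O(q)$ vertices. Each is represented by a matrix $w$ that is a product of at most $q$ elements of $\bigcup_j\Lambda_j$, and so has degree at most $q$.

Suppose two seen vertices collide. They have the same index $i$. Let $w,w'$ represent them, and let $g,g'$ be the elements assigned to their copies. Then
$$\gamma g\,\phi_z(w)=g'\,\phi_z(w'u)\qquad\text{for some }\gamma\in\Gamma,\ u\in\Lambda_i .$$
There are $O(1)$ choices of $(\gamma,u)$. Fix one.

- **Different copies.** The elements $g$ and $g'$ are independent, so the probability is $1/|Q|$.
- **Same copy, $\gamma\ne1$.** Given $z$, the equation prescribes $g^{-1}\gamma g$. The matrix $\gamma$ is not scalar, so it fails to commute with some off-diagonal matrix unit $E$. Its centralizer meets the subgroup $\{I+cE:c\in\mathbb F\}$ trivially, and so has index at least $|\mathbb F|$. The probability is at most $1/|\mathbb F|$.
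- **Same copy, $\gamma=1$.** The two vertices must have the same $x$ and $\nu$. Since they are distinct, $w\ne w'u$. Then $z$ is a root of a fixed nonzero polynomial of degree at most $q+1$. The probability is at most $(q+1)/(|\mathbb F|-p)$.

A union bound shows that, for either action, the real transcript is within total variation distance $O(q^3/|\mathbb F|)$ of the ideal one. A tester therefore needs $q=\Omega(|\mathbb F|^{1/3})$. Since $n=O(|\mathbb F|^{D^2})$, this is $\Omega(n^{1/(3D^2)})$. The bound for expected query complexity follows by truncating the tester and using Markov's inequality. This proves Theorem 3. ∎

## 6. Remaining questions

Our results do not decide the case of ratio exactly $\lfloor k^2/4\rfloor$. We also do not know whether the exponent in Theorem 1 must grow as $\eta\to0$. For triangles at ratio $3(1+\eta)$, a gap remains between linear dependence on $\alpha$ and our bound $O(\alpha^{3/2})$.
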